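\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp regularity of constant curvature graphs]
{Sharp boundary regularity of constant curvature graphs in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity at infinity of constant curvature graphs in $\mH^{n+1}$ with $C^{p,\alpha}$ asymptotic boundary. The curvature function need not be concave, and the graph is only assumed to be continuous. We show that the boundary expansion loses no H\"older regularity when $n$ is even, and loses exactly one logarithm when $n$ is odd. We also classify the curvature functions whose solutions are always as regular as their boundaries.
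\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The asymptotic Plateau problem asks for a complete hypersurface $\Sigma\subset\mH^{n+1}$ with
\be\label{eq-main}
\phi(\kappa[\Sigma])=\sigma,\qquad \partial\Sigma=\Gamma\subset\partial_\infty\mH^{n+1},
\ee
where $\phi$ is a symmetric function of the hyperbolic principal curvatures. Guan, Spruck, Szapiel and Xiao \cite{GSS,GS10,GSX} constructed solutions as vertical graphs for a wide class of concave $\phi$. Let $H_k$ be the normalized $k$-th elementary symmetric function. For $\phi=H_k^{1/k}$ and mean convex $\Gamma$, existence in the full range $0<\sigma<1$ was recently completed by Mei and Yan \cite{MY}; see also Wang \cite{Wang}.

This paper concerns the regularity of $\Sigma$ at $\Gamma$. We work in the half-space
\[
\mH^{n+1}=\{(y,z,t)\in\R^{n-1}\times\R\times\R:\ t>0\},\qquad ds_H^2=t^{-2}ds_E^2,\qquad n\ge2 .
\]

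For the mean curvature, Lin \cite{Lin,LinE} and Tonegawa \cite{Ton} proved regularity up to the class $C^{n,\alpha}$. They also proved smoothness for minimal graphs of even dimension and for constant mean curvature surfaces. Lin asked which degenerate equations have solutions as smooth as their boundary data, and exactly how much is lost otherwise. Han and Jiang \cite{HJ} and Han and Wang \cite{HW} obtained expansions with logarithmic terms for minimal and constant mean curvature graphs with $C^{p,\alpha}$ boundary. Jiang and Xiao \cite{JX} did the same for $H_n/H_l$, assuming bounds on the gradient and the curvature of the solution. In all three papers the nonlocal coefficients and the remainders are obtained only with H\"older exponents $\e<\alpha$. A similar loss appears in the linear theory of Han and Xie \cite{HX}, although not in the coefficient of the logarithm. Han and Wang left open whether it can be removed, even for $n=2$.

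We answer both parts of Lin's question for \eqref{eq-main}. Our only assumptions on the equation are
\be\label{eq-phi}
\begin{gathered}
|\sigma|<1,\quad \phi\in C(\R^n)\text{ is symmetric and nondecreasing in each variable},\\
\phi\text{ is smooth near }(\sigma,\dots,\sigma),\quad \phi(\sigma,\dots,\sigma)=\sigma,\quad \partial_1\phi(\sigma,\dots,\sigma)>0 .
\end{gathered}
\ee
They hold for $H_1$. For $0<\sigma<1$ they also hold for $(H_k/H_l)^{1/(k-l)}$, $0\le l<k\le n$, and for the smooth functions in \cite{GSS,GS10,GSX}, all extended by zero outside their cones.

Let $\Sigma$ be the boundary of an open set $E$, with normal pointing out of $E$. We call $\Sigma$ a \emph{solution} if it satisfies the equation in the viscosity sense. That is, if a smooth domain locally contained in $E$ (respectively, containing $E$) touches $\Sigma$ at a point, then its boundary satisfies $\phi(\kappa)\le\sigma$ (respectively, $\ge\sigma$) there. Admissible $C^2$ solutions have this property.

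As in \cite{Lin}, we consider graphs over a vertical plane. Write $x=(y,t)$, $B_r'=\{|y|<r\}$ and $G_{r,\delta}=B_r'\times(0,\delta)$. We call $u\in C(\bar G_{1,1})$ a solution with boundary value $\varphi=u(\cdot,0)$ if its graph $\{z=u(x)\}$ is a solution, with $E=\{z<u\}$. The expansions have the form
\[
u_k=\varphi(y)+\sum_{i=1}^k\ \sum_{0\le j\le (i-1)/n}c_{i,j}(y)\,t^i(\log t)^j .
\]
The coefficients $c_{i,0}$ for $i\le n$, and the \emph{obstruction} $c_{n+1,1}=\cO[\varphi]$, are differential expressions in $\varphi$ constructed in Section \ref{sec-formal}. Set
\[
\omega(r)=r^\alpha(1+|\log r|),
\]
and let $C^{k,\omega}$ consist of the $C^k$ functions whose $k$-th derivatives have modulus of continuity $C\omega$. Our main results are as follows.

\begin{theorem}\label{thm-main}
Assume \eqref{eq-phi}. Let $p\ge1$ and $0<\alpha<1$; if $p\le n-1$, then $\alpha=1$ is also allowed. Let $u\in C(\bar G_{1,1})$ be a solution with boundary value $\varphi\in C^{p,\alpha}(\bar B_1')$. Then $u$ is smooth in $G=G_{1/2,\delta}$ for some $\delta>0$, and there are functions $c_{i,j}$, $i\le p$, with the following properties.

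\emph{(a)} $c_{i,j}\in C^{p-i,\alpha}(\bar B'_{1/2})$ if $n$ is even, or $i\le n$, or $j\ge1$. In the remaining case, $c_{i,0}\in C^{p-i,\omega}(\bar B'_{1/2})$.

\emph{(b)} For $0\le m\le k\le p$ and $|\beta|\le p-k$,
\be\label{eq-rem}
|D_y^\beta\partial_t^m(u-u_k)|\le Ct^{k-m+\alpha}\quad\text{in }G .
\ee
The function $D_y^\beta\partial_t^m(u-u_k)$ belongs to $C^{0,\alpha}(\bar G)$ if $n$ is even or $k\le n$, and to $C^{0,\omega}(\bar G)$ otherwise.

\emph{(c)} If $p\le n$, or if $p\ge n+1$ and $\cO[\varphi]=0$ in $B'_{1/2}$, then $u\in C^{p,\alpha}(\bar G)$. Otherwise $u\notin C^{n,1}(\bar G)$.

The constants $\delta$, $C$ and the bounds in the asserted spaces depend only on $n,\phi,\sigma,p,\alpha$ and $\|\varphi\|_{C^{p,\alpha}}$.
\end{theorem}

Compared with \cite[Theorem 1.1]{JX}, the curvature function is arbitrary, nothing is assumed about $Du$ or $D^2u$, and the constants do not depend on $u$. The loss in the H\"older exponent in \cite{HJ,JX}, and in \cite{HW} for constant mean curvature, is removed for even $n$ and reduced to one logarithm for odd $n$. This logarithm is really present.

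\begin{theorem}\label{thm-sharp}
In Theorem \ref{thm-main}, let $p\ge n+1$ and $|\beta|=p-n-1$. For $y,y'\in B'_{1/2}$ and $r=|y-y'|>0$,
\be\label{eq-key}
\Big|D^\beta c_{n+1,0}(y)-D^\beta c_{n+1,0}(y')+\big(D^\beta c_{n+1,1}(y)-D^\beta c_{n+1,1}(y')\big)\log r\Big|\le Cr^\alpha .
\ee
If $n$ is odd, then for every $\phi,\sigma,p,\alpha$ there are $c>0$ and a solution with $\varphi\in C^{p,\alpha}$ such that, for all small $r>0$,
\[
|\partial_1^{p-n-1}c_{n+1,0}(re_1)-\partial_1^{p-n-1}c_{n+1,0}(0)|\ge c\,\omega(r).
\]
\end{theorem}

To state the classification, put $\lambda_i=(\kappa_i-\sigma)/(1-\sigma\kappa_i)$. By the implicit function theorem, near $\lambda=0$ the equation $\phi(\kappa)=\sigma$ is equivalent to
\be\label{eq-S}
\lambda_1+\dots+\lambda_n=S(\mathring\lambda).
\ee
Here $\mathring\lambda$ is the projection of $\lambda$ to the hyperplane $\sum\lambda_i=0$, and $S$ is a smooth symmetric function on this hyperplane with $S(\lambda)=O(|\lambda|^2)$.

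\begin{theorem}\label{thm-class}
Assume \eqref{eq-phi}. The following are equivalent.

\emph{(i)} Every solution with smooth boundary value is smooth up to $\{t=0\}$.

\emph{(ii)} For all $p\ge1$ and $0<\alpha<1$, every solution with $C^{p,\alpha}$ boundary value is $C^{p,\alpha}$ up to $\{t=0\}$.

\emph{(iii)} $n$ is even and, for some constant $c$,
\be\label{eq-odd}
S(\lambda)+S(-\lambda)=c\,\lambda_1\cdots\lambda_n+O(|\lambda|^{n+1})\quad\text{on }\textstyle\sum\lambda_i=0 .
\ee

These statements hold for every $\phi$ when $n=2$. They fail for $(H_k/H_l)^{1/(k-l)}$ whenever $n\ge3$ and $0<\sigma<1$. If $n=3$, then for every $\phi$ and $\sigma$, $\cO[\varphi]=0$ if and only if the graph of $\varphi$ is a Willmore surface.
\end{theorem}

The case $n=2$ settles the question of Han and Wang. For minimal graphs the statement for $n=3$ is in \cite{HJ}. In every even dimension, \eqref{eq-odd} holds for the minimal surface equation and for $\sum\operatorname{artanh}\kappa_i=n\operatorname{artanh}\sigma$.

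The theorems apply to the solutions of \cite{GSS,GS10,GSX,MY,Wang}, by the following corollary.

\begin{corollary}\label{cor-vert}
Assume \eqref{eq-phi} with $\sigma>0$, and let $p,\alpha$ be as in Theorem \ref{thm-main}. Let $\Omega\subset\R^n$ be a bounded $C^{p,\alpha}$ domain. Let $f\in C(\bar\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$, and suppose that $\{t=f\}$ is a solution with $E=\{0<t<f\}$. Then near each point of $\partial\Omega$ this hypersurface is, after a similarity, the graph of a solution $u$ as in Theorem \ref{thm-main}. In particular, $f$ is $C^{p,\alpha}$ near $\partial\Omega$ if $p\le n$ or if the obstruction vanishes.
\end{corollary}

The proofs in \cite{HJ,HW,JX} differentiate tangentially and then integrate an ODE in $t$. We instead approximate $u$ at each boundary point by a polynomial in $y$, $t$ and $t^n\log t$, with an error of the exact order $p+\alpha$. Comparing these polynomials at two points gives \eqref{eq-key}. The iteration is in the style of Campanato and Caffarelli \cite{Caf}. It starts from the spherical barriers of \cite{GS00} and Savin's theorem \cite{Sav}, which Li, Nguyen and Xiong \cite{LNX} used in a similar way for the $\sigma_k$-Loewner--Nirenberg problem. We do not address the convergence of the expansion for analytic data, which is studied in \cite{HJ2,JX}.

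\section{Preliminaries}\label{sec-pre}

Throughout, $\mu=p+\alpha$ and $\theta=\min\{\alpha,1/2\}$. The constants $C,\delta$ have the dependence stated in Theorem \ref{thm-main}, and $C_m$ may also depend on $m$. We decrease $\delta$ finitely many times without comment. We write $x_0=(y_0,0)$ and $B_r^+(y_0)=\{|x-x_0|<r,\ t>0\}$, and $B_r^+=B_r^+(0)$. The index $n$ refers to the variable $t$.

\subsection{The equation and its linearization}
The hyperbolic and Euclidean principal curvatures are related by $\kappa_i=t\kappa_i^E+\nu^{n+1}$, where $\nu^{n+1}$ is the $t$-component of the Euclidean unit normal $\nu$. For the graph of $u$, they are the eigenvalues of
\[
A[u]=\frac1w\big(t\,\gamma D^2u\,\gamma-u_tI\big),\qquad w=\sqrt{1+|Du|^2},\qquad \gamma=I-\frac{Du\otimes Du}{w(1+w)};
\]
see \cite[Section 2]{JX}. Set $F(A)=(\phi(\kappa(A))-\sigma)/\partial_1\phi(\sigma,\dots,\sigma)$. This function is nondecreasing in $A$, it is smooth near $\sigma I$ by Glaeser's theorem \cite{Gla}, and its differential at $\sigma I$ is the trace. The equation for $u$ has the form
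\[
\cQ(u):=F(A[u])=\mathcal F(tD^2u,Du)=0 .
\]
Define
\[
c_1=-\sigma\sqrt{\frac{1+|D\varphi|^2}{1-\sigma^2}},\qquad
\ell_{y_0}(x)=\varphi(y_0)+D\varphi(y_0)\cdot(y-y_0)+c_1(y_0)t .
\]
Then $\ell=\ell_{y_0}$ satisfies $A[\ell]=\sigma I$. Let $w^2=1+|D\ell|^2$ and $g^{ij}=\delta_{ij}-\ell_i\ell_j/w^2$, so that $g^{nn}=1-\sigma^2$. The linearization of $\cQ$ at $\ell$ is $\Lambda L_\ell$, where
\[
\Lambda=\frac{1-\sigma^2}{w},\qquad L_\ell v=\frac{t\,g^{ij}v_{ij}-n\,g^{nj}v_j}{g^{nn}} .
\]
Put $b^a=g^{an}/g^{nn}$ for $a<n$. Completing the square shows that a change of variables $\tilde y=N(y-tb)$, with $N$ invertible and $t$ unchanged, transforms $L_\ell$ into
\[
L=t\Delta-n\partial_t .
\]
The change and its inverse are bounded in terms of $\sigma$ and $|D\varphi(y_0)|$. Note that $Lt=-n$ and $L|x-x_0|^2=0$.

\subsection{Barriers and first estimates}
The next lemma holds both in the setting of Theorem \ref{thm-main}, where $\Omega=\{z<\varphi\}$ and $X_0$ lies over $\bar B'_{7/8}$, and in that of Corollary \ref{cor-vert}.

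\begin{lemma}\label{lem-flat}
Let $e$ be the outer unit normal of $\Omega$ at $X_0\in\partial\Omega$, and let $\nu_0=(\sqrt{1-\sigma^2}\,e,\sigma)$. Let $X\in\mH^{n+1}$ and $r=|X-X_0|\le\delta$. If $(X-X_0)\cdot\nu_0<-Cr^{1+\theta}$, then $X\in E$. If $(X-X_0)\cdot\nu_0>Cr^{1+\theta}$, then $X\notin\bar E$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a small Euclidean ball near $X_0$, of radius $R$, with center at height $-\sigma R$. Its boundary has all curvatures equal to $\sigma$, and it meets $\{t=0\}$ in a disc $\mathcal D$. We claim that $\mathcal B\cap\{t>0\}\subset E$ if $\bar{\mathcal D}\subset\Omega$.

Take the ball through the same disc with curvature $\sigma'$ slightly larger than $\sigma$. Dilate it about the center of $\mathcal D$ by a factor increasing from $0$ to $1$. The upper parts of the small dilates lie in $E$, and $\bar\Sigma$ meets $\{t=0\}$ only in $\partial\Omega$. A first contact with $\bar\Sigma$ would therefore occur where $t>0$. It would give $\phi(\sigma',\dots,\sigma')\le\sigma$, contrary to \eqref{eq-phi}. Letting $\sigma'\to\sigma$ proves the claim.

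Now take $R=r^{1-\theta}$, $h=C_1r^{1+\theta}$, and the center $X_0-he-R\nu_0$. Use coordinates $(\xi,s)$ on $\{t=0\}$ centered at $X_0$, with $s$ along $e$. Then $\bar{\mathcal D}\subset\{s\le-h-|\xi|^2/(2R)\}$, while $\Omega$ locally contains $\{s<-C|\xi|^{1+\theta}\}$. By Young's inequality, $\bar{\mathcal D}\subset\Omega$ if $C_1$ is large. For small $r$ we have $h\le r$, and so
\[
|X-X_0+he+R\nu_0|^2\le R^2+4r^2+2R\big((X-X_0)\cdot\nu_0+h\big).
\]
Thus $X\in\mathcal B$ if $(X-X_0)\cdot\nu_0<-(C_1+2)r^{1+\theta}$. The second assertion follows in the same way from the ball with center $X_0+he+R\nu_0$.
\end{proof}

We use Savin's theorem \cite{Sav} in the following form. Suppose that $\mathcal G(M,q,s,\xi)$ is continuous, nondecreasing in $M$ for $|q|,|s|\le\delta_0$, and satisfies $\mathcal G(0,0,0,\xi)=0$. Suppose that for $|M|,|q|,|s|\le\delta_0$ its $C^2$ norm is at most $M_0$ and $\partial_M\mathcal G\ge M_0^{-1}I$. Then there is $\e(n,M_0,\delta_0)>0$ such that every viscosity solution of $\mathcal G(D^2v,Dv,v,\xi)=0$ in $B_{1/2}$ with $|v|\le\e$ satisfies $\|v\|_{C^{2,1/2}(B_{1/4})}\le\delta_0$.

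\begin{lemma}\label{lem-first}
For $|y_0|\le3/4$, the solution $u$ is smooth in $B_\delta^+(y_0)$, and there, for $m\ge2$,
\[
|u-\ell_{y_0}|\le C|x-x_0|^{1+\theta},\qquad |Du-D\ell_{y_0}|+t^{m-1}|D^mu|\le C_m|x-x_0|^\theta .
\]
\end{lemma}

\begin{proof}
The graph of $\ell_{y_0}$ is the plane $(X-X_0)\cdot\nu_0=0$. Applying Lemma \ref{lem-flat} to the points with $z=\ell_{y_0}(x)\pm C|x-x_0|^{1+\theta}$ gives the first estimate, for all $|y_0|\le7/8$.

Fix $x=(y,t)$ and set $\hat u(\xi)=t^{-1}(u-\ell_y)(x+t\xi)$ for $|\xi|<1/2$. Then $|\hat u|\le Ct^\theta$ and
\[
\mathcal F\big((1+\xi_n)D^2\hat u,\ D\ell_y+D\hat u\big)=0 .
\]
For small $t$, Savin's theorem bounds $\hat u$ in $C^{2,1/2}(B_{1/4})$ and keeps the arguments of $\mathcal F$ in the region where it is smooth and uniformly elliptic. Since $0$ solves the same equation, Schauder estimates give $\|\hat u\|_{C^m(B_{1/8})}\le C_mt^\theta$. Finally, $|D\ell_y-D\ell_{y_0}|\le C|y-y_0|^\theta$.
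\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-vert}]
Let $Y\in\Omega$ be at a small distance $d$ from $\partial\Omega$, with nearest point $X_0$. Since $\sigma>0$, the plane $(X-X_0)\cdot\nu_0=0$ is the vertical graph of an affine solution, which is comparable to $d$ on $B_{d/2}(Y)$. By Lemma \ref{lem-flat}, $f$ differs from it by $O(d^{1+\theta})$ there. Rescaling by $d$ and applying Savin's theorem as above, we find that $f$ is smooth near $Y$ and
\[
Df(Y)=-\sigma^{-1}\sqrt{1-\sigma^2}\,e+O(d^\theta).
\]
Choose the $z$-axis along the outer normal at a given boundary point. Then $\partial_zf\le-c<0$ in $\Omega$ near this point, and solving $f(y,z)=t$ for $z$ defines the required $u$. The last assertion follows from Theorem \ref{thm-main}(c) and the inverse function theorem, since $u_t=c_1\ne0$ at $t=0$.
\end{proof}

\subsection{Existence of solutions}
The following lemma supplies our examples.

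\begin{lemma}\label{lem-exist}
Every function $\varphi$ on $\R^{n-1}$ with a sufficiently small Lipschitz constant is the boundary value of a classical solution on $\{t>0\}$.
\end{lemma}

\begin{proof}
Let $\ell=-\sigma(1-\sigma^2)^{-1/2}t$. On $\{t>0\}$ consider the Banach spaces with norms
\[
\|f\|_0=\sup|f|+\sup_x t^{1/2}[f]_{C^{1/2}(B_{t/2}(x))},\qquad
\|v\|_2=\sup\frac{|v|}t+\|Dv\|_0+\|tD^2v\|_0 .
\]
The operator $L_\ell$ is an isomorphism from the second onto the first. Indeed, the solutions of $L_\ell v=f$ with zero boundary values on an exhaustion by smooth bounded domains satisfy $|v|\le t\sup|f|/n$. Schauder estimates give a limit with $\|v\|_2\le C\|f\|_0$. Uniqueness follows by comparison with $\e(|\tilde y|^2+t^2)$.

Let $\e$ now be the Lipschitz constant of $\varphi$, and let $\Phi(\cdot,t)$ be the mollification of $\varphi$ at scale $t$. Then $\|D\Phi\|_0+\|tD^2\Phi\|_0\le C\e$. The map
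\[
v\mapsto v-(\Lambda L_\ell)^{-1}\cQ(\ell+\Phi+v)
\]
has size $O(\e)$ at $v=0$, and its derivative has norm $O(\e)$ on a ball $\|v\|_2\le C\e$. For small $\e$ it has a fixed point, and $u=\ell+\Phi+v$ is the desired solution.
\end{proof}

\section{Formal Expansions}\label{sec-formal}

This section uses only the germ of $F$ at $\sigma I$. We need to know how many derivatives each coefficient contains, and we keep track of this by weights. Let $\psi$ and $\zeta$ be two further functions of $y$. Let $\mathcal A$ be the algebra of polynomials in
\[
D^\beta\varphi\quad(|\beta|\ge2),\qquad D^\beta\psi,\qquad D^\beta\zeta,
\]
with coefficients smooth in $D\varphi$. We give these variables the weights $|\beta|-1$, $|\beta|+n$ and $|\beta|+n$. Differentiation in $y$ raises the weight by one.

\begin{lemma}\label{lem-formal}
There are $\cC_{i,j}\in\mathcal A$, for $i\ge1$ and $0\le j\le(i-1)/n$, and $\cO=\cO[\varphi]\in\mathcal A$, with the following properties.

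\emph{(i)} $\cC_{1,0}=c_1$, $\cC_{n+1,0}=\psi$ and $\cC_{n+1,1}=\zeta$.

\emph{(ii)} $\cC_{i,j}$ has weight $i-1$, and each of its monomials has at least $j$ factors of the form $D^\beta\zeta$. The expression $\cO$ has weight $n$ and involves only $\varphi$.

\emph{(iii)} The formal series $U=\varphi+\sum\cC_{i,j}t^i(\log t)^j$ satisfies
\[
\cQ(U)=(n+1)\Lambda(\zeta-\cO)t^n .
\]
\end{lemma}

\begin{proof}
Write the part of $U$ of order $i$ as $t^if_i(\log t)$, where $f_i$ is a polynomial. Expand $\mathcal F$ at $(0,(D\varphi,c_1))$, where it vanishes. For $i\ge2$, the coefficient of $t^{i-1}$ in $\cQ(U)$ is
\be\label{eq-ind}
\Lambda\,(\partial+i)(\partial+i-n-1)f_i+R_i ,
\ee
where $\partial$ is the derivative in $\log t$, and $R_i$ depends only on $\varphi,f_1,\dots,f_{i-1}$.

Assume (ii) for these earlier terms. In $DU$ and $tD^2U$, their contribution to $t^k(\log t)^j$ has weight $k$ and at least $j$ factors $D^\beta\zeta$ in each monomial. This property is preserved by products, so it holds for $t^{i-1}R_i$.

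If $i\ne n+1$, the operator in \eqref{eq-ind} is invertible on polynomials, and we choose $f_i$ to make \eqref{eq-ind} vanish. The $j$-th coefficient of $f_i$ is a linear combination of the coefficients of $R_i/\Lambda$ of index at least $j$. This gives (ii), and $nj\le i-1$ follows by counting weights. For $i=n+1$, the term $R_{n+1}$ involves only $\varphi$. We set $\cO=-R_{n+1}/((n+1)\Lambda)$ and $f_{n+1}=\psi+\zeta\log t$.
\end{proof}

Suppose that $\varphi$ is smooth. Call $V$ an \emph{approximate solution} if it is smooth up to $\{t=0\}$, if $V=\varphi$ and $V_t=c_1$ there, and if $\cQ(V)=O(t^n)$. By \eqref{eq-ind}, this means exactly that $V=\varphi+\sum_{i\le n}\cC_{i,0}t^i+O(t^{n+1})$. Every approximate solution satisfies
\be\label{eq-obs}
\cQ(V)=-(n+1)\Lambda\,\cO[\varphi]\,t^n+O(t^{n+1}).
\ee

\begin{lemma}\label{lem-top}
If $n$ is even, $\cO[\varphi]$ involves derivatives of $\varphi$ of order at most $n$. If $n$ is odd, it is the sum of such an expression and $\gamma_n\Delta_{\tilde y}^{(n+1)/2}\varphi$, where $\gamma_n\ne0$ and the elliptic operator $\Delta_{\tilde y}$ has its coefficients frozen at $D\varphi$.
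\end{lemma}

\begin{proof}
Since $\cO$ has weight $n$, the derivatives $D^{n+1}\varphi$ occur only linearly, with coefficients depending on $D\varphi$. All other monomials are at least quadratic. The terms in question therefore form the linearization $\dot\cO$ of $\cO$ at an affine function.

Linearizing \eqref{eq-obs} in a direction $v_0$ gives $L_\ell v=-(n+1)\dot\cO[v_0]t^n+O(t^{n+1})$ with $v(\cdot,0)=v_0$. Expand $v=\sum v_i(\tilde y)t^i$. Then $v_1=0$,
\[
i(n+1-i)v_i=\Delta_{\tilde y}v_{i-2}\quad(2\le i\le n),\qquad \Delta_{\tilde y}v_{n-1}=-(n+1)\dot\cO[v_0].
\]
If $n$ is even, then $v_{n-1}=0$. If $n$ is odd, then $v_{n-1}$ is a nonzero multiple of $\Delta_{\tilde y}^{(n-1)/2}v_0$.
\end{proof}

For polynomials $\varphi,\psi$, let $U[\varphi,\psi]$ be the series of Lemma \ref{lem-formal} with $\zeta=\cO[\varphi]$, truncated to $i\le p$. Near $\{t=0\}$, $\cQ(U[\varphi,\psi])$ is a smooth function of $y$, $t$ and $\tau=t^n\log t$. Its Taylor series contains only terms $t^i\tau^j$ with $i+nj\ge p$, and $\tau$ is absent if $p\le n$. Since $\alpha<1$ whenever logarithms occur, we obtain
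\be\label{eq-err}
|D^m\cQ(U[\varphi,\psi])|\le C_mt^{\mu-1-m}\qquad(m\ge0).
\ee
Here and in the next lemma the constants depend on bounds for the polynomials.

\begin{lemma}\label{lem-vary}
Let $\ell=\ell_0$. Let $K=t^{n+1}\chi(y)+O(t^{n+2})$ be a homogeneous polynomial of degree $k$, $n+1\le k\le p$, with $L_\ell K=0$. Then
\[
U[\varphi,\psi+\chi]-U[\varphi,\psi]=K+O(|x|^{k+1/2}).
\]
\end{lemma}

\begin{proof}
Each monomial of the difference contains a factor $D^\beta\chi\,t^i(\log t)^j$, with $|\beta|\le i-n-1$ and $|D^\beta\chi|\le C|y|^{k-n-1-|\beta|}$. If $|\beta|<i-n-1$, the monomial is $O(|x|^{k+1/2})$. If $|\beta|=i-n-1$, it contains no other variable of positive weight, and so $j=0$. Freezing its coefficient at $D\varphi(0)$ causes an error $O(|x|^{k+1})$.

The sum $\tilde K$ of the frozen terms is the derivative at $s=0$ of the formal series with affine boundary value $\ell(\cdot,0)$ and with $\psi=s\chi$, $\zeta=0$. By Lemma \ref{lem-formal}(iii), $L_\ell\tilde K=0$. Thus $K-\tilde K$ is a polynomial solution divisible by $t^{n+2}$. Since $i(i-n-1)\ne0$ for $i\ge n+2$, it has no lowest power of $t$, and hence vanishes.
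\end{proof}

\section{Estimates at a boundary point}\label{sec-point}

We first study the model operator $L$. Let $\cK$ be the space of polynomials divisible by $t^{n+1}$ and annihilated by $L$. It is spanned by homogeneous polynomials. In the next two lemmas, $v\in C(\bar B_1^+)\cap C^2(B_1^+)$ and $|v|\le1$. The first uses the classical device of raising the dimension \cite{Wei}.

\begin{lemma}\label{lem-lift}
Suppose $Lv=0$ and $v(\cdot,0)=0$. For each $k\ge n$ there is $K\in\cK$ of degree at most $k$ such that $|v-K|\le C|x|^{k+1}$ in $B_{1/2}^+$. The constant $C$ and the coefficients of $K$ are bounded in terms of $n,k$.
\end{lemma}

\begin{proof}
We have $L(t^{n+1}h)=t^{n+2}\big(\Delta h+(n+2)t^{-1}h_t\big)$. Hence
\[
h(y,Z)=|Z|^{-n-1}v(y,|Z|),\qquad Z\in\R^{n+3},
\]
is harmonic in the unit ball of $\R^{2n+2}$ away from $\{Z=0\}$. Its $L^1$ norm is bounded in terms of $n$, and $h=o(|Z|^{-n-1})$ uniformly as $Z\to0$. Cutting off a test function in $\{|Z|<\e\}$ produces an error $o(\e^{-n-1})\e^{-2}\e^{n+3}=o(1)$. So $h$ is weakly harmonic, and therefore harmonic, in the whole ball. Its Taylor polynomial of degree $k-n-1$ is harmonic and depends only on $y$ and $|Z|^2$. Let $K$ be $t^{n+1}$ times this polynomial, with $K=0$ if $k=n$.
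\end{proof}

\begin{lemma}\label{lem-model}
Let $s>1$ and $s\notin\{n+1,n+2,\dots\}$. Suppose $|Lv|\le|x|^{s-1}$ and $|v(y,0)|\le|y|^s$. Then there is $K\in\cK$ of degree less than $s$ such that $|v-K|\le C|x|^s$ in $B_1^+$. The constant $C$ and the coefficients of $K$ are bounded in terms of $n,s$.
\end{lemma}

\begin{proof}
Let $k=\max\{n,\lfloor s\rfloor\}$. Then $s<k+1$, and every nonzero element of $\cK$ of degree at most $k$ has degree less than $s$.

\textbf{Step 1.} We claim that there are $\rho,\e\in(0,1)$ with the following property. If $|v|\le1$, $|Lv|\le\e$ and $|v(\cdot,0)|\le\e$, then $|v-K|\le\rho^s$ in $B_\rho^+$ for some $K\in\cK$ of degree at most $k$ with bounded coefficients.

For $|y_0|\le3/4$, the maximum principle gives $|v|\le\e(1+t)+16|x-x_0|^2$. Hence $|v|\le2\e+16t^2$ in $B_{3/4}^+$. Together with interior $W^{2,q}$ estimates, this shows that any sequence of such functions with $\e\to0$ has a subsequence converging uniformly on $\bar B_{3/4}^+$. The limit $v_\infty$ satisfies $Lv_\infty=0$ and $v_\infty(\cdot,0)=0$. Lemma \ref{lem-lift} gives $|v_\infty-K|\le C_0|x|^{k+1}$ in $B_{3/8}^+$, with $C_0=C_0(n,k)$. If $\rho<3/8$ is chosen so that $C_0\rho^{k+1}\le\rho^s/2$, the claim follows by contradiction.

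\textbf{Step 2.} Start with $K_0=0$ and apply the claim successively to $\e\rho^{-js}(v-K_j)(\rho^jx)$. We obtain $K_j\in\cK$ with $|v-K_j|\le\e^{-1}\rho^{js}$ in $B_{\rho^j}^+$. The coefficients of degree $d$ in $K_{j+1}-K_j$ are $O(\rho^{j(s-d)})$, and $d<s$. Summing these geometric series gives a limit $K$ with the required estimate.
\end{proof}

We return to the solution $u$. Let $\varphi_{y_0}$ be the Taylor polynomial of $\varphi$ of degree $p$ at $y_0$. Given a polynomial $\psi_{y_0}$, define $P_{y_0}$ by replacing the coefficient of each $t^i(\log t)^j$ in $U[\varphi_{y_0},\psi_{y_0}]$ by its Taylor polynomial of degree $p-i$ at $y_0$.

\begin{proposition}\label{prop-point}
For each $|y_0|\le3/4$ there is a polynomial $\psi_{y_0}$ of degree at most $p-n-1$ (zero if $p\le n$), with coefficients bounded by $C$, such that
\begin{align}
|u-P_{y_0}|&\le C|x-x_0|^\mu&&\text{in }B_\delta^+(y_0),\label{eq-P0}\\
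|D^m(u-P_{y_0})|&\le C_mt^{\mu-m}&&\text{for }|y-y_0|\le t\le\delta,\ m\ge0.\label{eq-Pm}
\end{align}
\end{proposition}

\begin{proof}
Translate so that $y_0=0$, and put $\ell=\ell_0$.

\textbf{Step 1. The equation for the difference.} Let $\psi$ be a polynomial with bounded coefficients, $U=U[\varphi_0,\psi]$ and $v=u-U$. By Lemma \ref{lem-first}, both $(tD^2u,Du)$ and $(tD^2U,DU)$ lie within $C|x|^\theta$ of $(0,D\ell)$. Integrating the differential of $\mathcal F$ along the segment between them, we get
\be\label{eq-lin}
\cL v:=t\,a^{ij}v_{ij}+b^iv_i=f\quad\text{in }B_\delta^+,\qquad f=-\cQ(U)/\Lambda(0).
\ee
The coefficients $a^{ij},b^i$ differ from those of $L_\ell$ by $O(|x|^\theta)$, and their derivatives of order $m$ are $O(t^{-m})$. In particular $b^n\le-1$. The function $f$ satisfies the bounds \eqref{eq-err}. On $\{t=0\}$ we have $|v|\le C|y|^\mu$ and $|D_yv|\le C|y|^{\mu-1}$.

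\textbf{Step 2. Derivative bounds.} Suppose that $|v|\le C|x|^s$, with $1<s\le\mu$. We claim that
\be\label{eq-grad}
|Dv|+t|D^2v|\le C|x|^{s-1}.
\ee
Let $r$ be small, $|y_1|\le r$ and $x_1=(y_1,0)$. On $\partial B_r^+(y_1)$ we have $|v-v(x_1)|\le Cr^{s-1}|x-x_1|$. Inside, $|f|\le Cr^{s-1}$, $\cL|x-x_1|\le C$ and $\cL t\le-1$. The maximum principle, with the barrier $C_1r^{s-1}(|x-x_1|+C_2t)$, gives
\[
|v-v(x_1)|\le Cr^{s-1}|x-x_1|\quad\text{in }B_r^+(y_1).
\]
For a point $x=(y_1,t)$, take $r=2|x|$. The Schauder estimate for $v-v(x_1)$ in $B_{t/2}(x)$ gives \eqref{eq-grad}.

\textbf{Step 3. Improving the exponent.} Choose $1+\theta=s_0<s_1<\dots<s_J=\mu$, with increments at most $\theta$ and with no $s_i$ in $\{n+1,n+2,\dots\}$. We show by induction that for each $s=s_i$ there is $\psi$ with $|u-U[\varphi_0,\psi]|\le C|x|^s$. For $s_0$ this is Lemma \ref{lem-first}, with $\psi=0$.

Assume it for $s=s_i$, and let $s'=s_{i+1}$. By \eqref{eq-lin} and \eqref{eq-grad},
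\[
|L_\ell v|\le C|x|^{s-1+\theta}+Ct^{\mu-1}\le C|x|^{s'-1}.
\]
Apply Lemma \ref{lem-model} in the variables $(\tilde y,t)$, after scaling. It gives a polynomial $K$ of degree less than $s'$, divisible by $t^{n+1}$, with $L_\ell K=0$ and $|v-K|\le C|x|^{s'}$. Since $|v|\le C|x|^s$, either $K=0$, or $K$ is homogeneous of a degree $k\in(s,s')$ with $n+1\le k\le p$. In the second case we replace $\psi$ by $\psi+\chi$ as in Lemma \ref{lem-vary}. As $s'<k+1/2$, this completes the induction. Let $\psi_0$ be the final polynomial.

\textbf{Step 4. Conclusion.} We now have $|v|\le C|x|^\mu$. If $|y|\le t$, the Schauder estimates for \eqref{eq-lin} in $B_{t/2}(x)$ give $|D^mv|\le C_mt^{\mu-m}$. The difference $U-P_0$ is a sum of terms $t^i(\log t)^j$, each multiplied by a smooth function of $y$ vanishing to order $p-i+1$ at $0$. It therefore satisfies the same bounds.
\end{proof}

\section{The regularity of the expansion}\label{sec-reg}

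\subsection{The first nonlocal coefficient}
Let $p\ge n+1$ and $d=p-n-1$. The expression $\cO=\cO[\varphi]$ belongs to $C^{d,\alpha}$. Let $\cO_y$ be its Taylor polynomial of degree $d$ at $y$. The part of $P_y$ of order $n+1$ in $t$ is $t^{n+1}(\psi_y+\cO_y\log t)$.

\begin{lemma}\label{lem-psi}
The function $\psi(y)=\psi_y(y)$ belongs to $C^{d,\omega}(\bar B'_{1/2})$, and $\psi_y$ is its Taylor polynomial at $y$. The estimate \eqref{eq-key} holds with $c_{n+1,0}=\psi$ and $c_{n+1,1}=\cO$. If $n$ is even, then $\psi\in C^{d,\alpha}(\bar B'_{1/2})$.
\end{lemma}

\begin{proof}
It suffices to consider $r=|y-y'|\le\delta/2$. By \eqref{eq-P0}, $|P_y-P_{y'}|\le Cr^\mu$ in $B_r^+(y)$. Expand $P_y-P_{y'}$ in the functions
\[
\Big(\frac{\cdot-y}r\Big)^\beta\Big(\frac tr\Big)^i\Big(\log\frac tr\Big)^j .
\]
After scaling, these form a fixed finite linearly independent family on $B_1^+$. Hence all the coefficients are $O(r^\mu)$. We use $\log t=\log r+\log(t/r)$ and read off the coefficients with $i=n+1$ and $j=0$. This gives, for $|\beta|\le d$,
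\be\label{eq-two}
\big|D^\beta(\psi_y-\psi_{y'})(y)+D^\beta(\cO_y-\cO_{y'})(y)\log r\big|\le Cr^{d-|\beta|+\alpha}.
\ee
Since $\cO\in C^{d,\alpha}$, it follows that $|D^\beta(\psi_y-\psi_{y'})(y)|\le Cr^{d-|\beta|}\omega(r)$. These estimates show that the functions $f_\beta(y)=(D^\beta\psi_y)(y)$ are continuous, and that $\partial_af_\beta=f_{\beta+e_a}$ for $|\beta|<d$. This proves the first assertion.

For $|\beta|=d$, \eqref{eq-two} is \eqref{eq-key}. If $n$ is even, then $D^d\cO$ is Lipschitz by Lemma \ref{lem-top}. Since $r|\log r|\le Cr^\alpha$, \eqref{eq-key} gives $\psi\in C^{d,\alpha}$.
\end{proof}

\subsection{The other coefficients and the remainder}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $c_{0,0}=\varphi$. For $1\le i\le p$, let $c_{i,j}$ be the value of $\cC_{i,j}$ on $\varphi$, $\psi$ and $\zeta=\cO[\varphi]$; the last two do not occur if $i\le n$. By Lemma \ref{lem-formal}(ii), $\cC_{i,j}$ involves at most $i$ derivatives of $\varphi$, and at most $i-n-1$ derivatives of $\psi$ and $\zeta$. Thus $c_{i,j}\in C^{p-i}$. If $T_yc_{i,j}$ denotes its Taylor polynomial of degree $p-i$ at $y$, then Lemma \ref{lem-psi} gives
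\be\label{eq-Py}
P_y=\sum_{i\le p}\sum_j(T_yc_{i,j})\,t^i(\log t)^j .
\ee

\textbf{(a)} For $j=0$ the assertion follows from this count of derivatives and Lemma \ref{lem-psi}.

Let $j\ge1$. Each monomial of $c_{i,j}$ has a factor $D^\beta\cO$ with $|\beta|\le i-n-1$, which lies in $C^{p-i,\alpha}$. The other factors have weight at most $i-1-n$, so they lie in $C^{p-i+1}$. Hence $c_{i,j}\in C^{p-i,\alpha}$. If $j\ge2$, then $|\beta|\le i-2n-1$. If $n$ is even, then $\cO\in C^{p-n,\alpha}$. In both cases $D^\beta\cO\in C^{p-i+1}$, and so $D^{p-i}c_{i,j}$ is Lipschitz.

We have shown slightly more than (a). If $\omega_{i,j}$ is the modulus of continuity of $D^{p-i}c_{i,j}$, then for $r\le1/2$,
\be\label{eq-mod}
\omega_{i,j}(r)|\log r|^j\le
\begin{cases}Cr^\alpha&\text{if $n$ is even or $i\le n$},\\ C\omega(r)&\text{otherwise}.\end{cases}
\ee

\textbf{(b)} Let $\mathcal D=D_y^\beta\partial_t^m$, and fix $x=(y,t)\in G$. By \eqref{eq-Py}, $u-u_k=R_1+R_2$, where
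\[
R_1=(u-P_y)+\sum_{i>k,\,j}(T_yc_{i,j})\,t^i(\log t)^j,\qquad
R_2=\sum_{i\le k,\,j}(T_yc_{i,j}-c_{i,j})\,t^i(\log t)^j .
\]
Since $|\beta|\le p-k$, we have $\mathcal DR_2(x)=0$, and \eqref{eq-Pm} gives $|\mathcal DR_1(x)|\le Ct^{k-m+\alpha}$. This proves \eqref{eq-rem}.

Let $x'=(y',t')\in G$ and $r=|x-x'|$. If $r\ge t/2$, then \eqref{eq-rem} bounds $\mathcal D(u-u_k)$ at both points by $Cr^\alpha$. Suppose $r<t/2$. By \eqref{eq-Pm}, the gradient of $\mathcal DR_1$ is $O(t^{\alpha-1})$ on the segment from $x$ to $x'$. Hence $|\mathcal DR_1(x)-\mathcal DR_1(x')|\le Cr^\alpha$. By Taylor's theorem and $r\le t'$,
\[
|\mathcal DR_2(x')|\le C\sum_{i\le k,\,j}r^{k-i}\omega_{i,j}(r)\,(t')^{i-m}|\log t'|^j
\le C\sum_{i\le k,\,j}\omega_{i,j}(r)|\log r|^j .
\]
Now (b) follows from \eqref{eq-mod}.

\textbf{(c)} Suppose that $p\le n$ or $\cO=0$ in $B'_{1/2}$. By Lemma \ref{lem-formal}(ii), all $c_{i,j}$ with $j\ge1$ vanish, so $P_y$ is a polynomial of degree at most $p$. Then \eqref{eq-Pm} gives $|D^{p+1}u|\le Ct^{\alpha-1}$. Join two points at distance $r$ by a path that rises by $r$, moves across, and descends. Integration along this path gives $u\in C^{p,\alpha}(\bar G)$.

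In the remaining case, \eqref{eq-rem} with $k=m=n+1$ gives
\[
\partial_t^{n+1}u=(n+1)!\,\cO\log t+O(1),
\]
which is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The estimate \eqref{eq-key} is part of Lemma \ref{lem-psi}. Let $n$ be odd. Take a compactly supported $\varphi\in C^{p,\alpha}$ equal to $\e\max\{y_1,0\}^{p+\alpha}$ near $0$, with $\e>0$ so small that Lemma \ref{lem-exist} provides a solution. By Lemma \ref{lem-top}, near $0$ the function $\partial_1^{p-n-1}\cO$ is the sum of a Lipschitz function and $a(D\varphi)\partial_1^p\varphi$, where $a$ is smooth and $a(0)\ne0$. Its increment from $0$ to $re_1$ is therefore $cr^\alpha+O(r)$ with $c\ne0$. The conclusion follows from \eqref{eq-key}.
\end{proof}

\section{Smoothness up to the boundary}\label{sec-obs}

\subsection{Reduction to the case $\sigma=0$}
Let $\mathring B$ denote the trace-free part of a symmetric matrix $B$. Applying the implicit function theorem to matrices, we may regard $S$ in \eqref{eq-S} as a smooth invariant function of $\mathring B$. Near $B=0$,
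\be\label{eq-F0}
F\big((\sigma I+B)(I+\sigma B)^{-1}\big)=a(B)F_0(B),\qquad F_0(B)=\tr B-S(\mathring B),
\ee
with $a$ smooth and positive. Let $\cQ_0$ and $\cO_0$ be the operator and the obstruction associated with $F_0$ and $\sigma=0$.

\begin{lemma}\label{lem-inv}
Let $\varphi$ be smooth, with graph $\Gamma$. The vanishing of $\cO$ at a point of $\Gamma$ is invariant under M\"obius transformations. Moreover, $\cO[\varphi]$ and $\cO_0[\varphi]$ vanish at the same points.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the graph of an approximate solution. By \eqref{eq-obs}, $\cO$ vanishes at a point if and only if $t^{-n}F(A)\to0$ there along $\Sigma'$. An isometry of $\mH^{n+1}$ preserves the curvatures, extends smoothly to the boundary, and multiplies $t$ by a positive smooth function. This proves the first assertion.

Next, let $\tanh\rho=\sigma$, and move $\Sigma'$ a signed hyperbolic distance $\rho$ along its normal $\nu=(\nu',\nu^{n+1})$. The point $(Y,t)$ goes to
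\[
(Y+\hat t\,\nu'\sinh\rho,\ \hat t\,),\qquad \hat t=\frac t{\cosh\rho-\nu^{n+1}\sinh\rho}.
\]
This map is smooth up to $\Gamma$, fixes $\Gamma$, and has $d\hat t\ne0$ there. Its image is thus a smooth hypersurface with boundary $\Gamma$. The new normal is proportional to $(\nu',\nu^{n+1}\cosh\rho-\sinh\rho)$, which is horizontal along $\Gamma$. The new principal curvatures are $\lambda_i=(\kappa_i-\sigma)/(1-\sigma\kappa_i)$. By \eqref{eq-F0}, the image is the graph of an approximate solution for $F_0$, and \eqref{eq-obs} gives the second assertion.
\end{proof}

\subsection{Even dimensions}
In this subsection $n$ is even and $\sigma=0$. Write $S=S^o+S^e$ as the sum of its odd and even parts. Let $\cQ^o$ be the operator associated with the odd function $\tr B-S^o(\mathring B)$, and let $V^o$ be its approximate solution of degree at most $n$ in $t$.

We use the parity argument known from the minimal case \cite{Lin,Ton}. The substitution $t\to-t$ changes $A[V]$ into a conjugate of $-A[V]$. By uniqueness, $V^o$ is even in $t$, and so $\cQ^o(V^o)$ is odd. Since it is $O(t^n)$ and $n$ is even, it is $O(t^{n+1})$. Therefore
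\be\label{eq-Vo}
\cQ_0(V^o)=-S^e(\mathring A[V^o])+O(t^{n+1}).
\ee

\begin{lemma}\label{lem-suff}
If \eqref{eq-odd} holds, then $\cO_0[\varphi]=0$ for every $\varphi$.
\end{lemma}

\begin{proof}
It suffices to consider smooth $\varphi$. Let $A=A[V^o]$. Since $V^o$ is even in $t$, we have $A=O(t)$ and $A_{in}=O(t^2)$ for all $i$. The equation gives $\tr A=O(t^2)$. Hence $\mathring A=O(t)$ and its last row is $O(t^2)$, so that $\det\mathring A=O(t^{n+1})$. By \eqref{eq-odd} and \eqref{eq-Vo}, $\cQ_0(V^o)=O(t^{n+1})$. Now apply \eqref{eq-obs}.
\end{proof}

\begin{lemma}\label{lem-nec}
If \eqref{eq-odd} fails, there is a harmonic function $h$ on $\R^{n-1}$ such that $\cO_0[\e h](0)\ne0$ for all small $\e\ne0$.
\end{lemma}

\begin{proof}
For $n=2$, every symmetric quadratic form on $\lambda_1+\lambda_2=0$ is a multiple of $\lambda_1\lambda_2$, so \eqref{eq-odd} holds. Thus $n\ge4$.

\textbf{Step 1.} Let $S_m$ be the first nonzero homogeneous term in the Taylor series of $S^e$. Then $m$ is even, $2\le m\le n$, and $\lambda_1\cdots\lambda_n$ does not divide $S_m$. For trace-free symmetric matrices $M$ of size $n-1$, put
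\[
q(M)=S_m(M\oplus0).
\]
Then $q\not\equiv0$. Otherwise $S_m$ would be divisible by each $\lambda_i$. These linear forms are pairwise nonproportional on $\sum\lambda_i=0$, so their product would divide $S_m$.

\textbf{Step 2.} Let $h$ be harmonic and $\varphi=\e h$. Let $V_\e$ and $V^o_\e$ be the approximate solutions of degree at most $n$ in $t$ for $\cQ_0$ and $\cQ^o$. They are smooth in $\e$. Since $Lh=0$, we have $V^o_\e=\e h+O(\e^2)$, and hence $A[V^o_\e]=\e t\,(D^2h\oplus0)+O(\e^2)$. Computing modulo $t^{n+1}$, \eqref{eq-Vo} and \eqref{eq-obs} give
\[
\cQ_0(V_\e)-\cQ_0(V_\e^o)=\e^mt^mq(D^2h)-(n+1)\Lambda\,\cO_0[\e h]\,t^n+O(\e^{m+1}).
\]
The linearization of $\cQ_0$ at $0$ is $L$. If $v=\sum_{i=1}^nv_it^i$ and $Lv=O(t^n)$, then $v=0$. Comparing powers of $\e$, we conclude that
\[
V_\e-V^o_\e=\e^mv+O(\e^{m+1}),\qquad \cO_0[\e h]=\e^mo+O(\e^{m+1}),
\]
where $v=\sum_{i=1}^nv_it^i$ and
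\[
Lv=t^mq(D^2h)-(n+1)\,o\,t^n\quad\text{modulo }t^{n+1}.
\]
If $m=n$, then $(n+1)o=q(D^2h)$. If $m<n$, then $v_i=0$ for $i\le m$ and $(m+1)(m-n)v_{m+1}=q(D^2h)$. Further, $i(n+1-i)v_i=\Delta v_{i-2}$ for $m+2\le i\le n$, and $(n+1)o=-\Delta v_{n-1}$. In both cases
\[
o=c\,\Delta^{d}\big(q(D^2h)\big),\qquad d=\frac{n-m}2,\quad c\ne0 .
\]

\textbf{Step 3.} Suppose that $\Delta^d(q(D^2h))$ vanishes at $0$ for every real harmonic $h$. As it is polynomial in $h$, it then vanishes for every complex harmonic $h$. Take
\[
h=\tfrac12\,y\cdot My+s_1e^{\xi\cdot y}+s_2e^{\eta\cdot y},\qquad \tr M=0,\quad \xi,\eta\in\mathbb C^{n-1},\quad\xi\cdot\xi=\eta\cdot\eta=0 .
\]
The coefficient of $s_1s_2$ gives
\[
(2\xi\cdot\eta)^d\,D^2q(M)(\xi\otimes\xi,\eta\otimes\eta)=0 .
\]
Since $n-1\ge3$, the null cone is irreducible, so the pairs with $\xi\cdot\eta\ne0$ are dense. The matrices $\xi\otimes\xi$ with $\xi=e_a\pm ie_b$ span all trace-free symmetric matrices. Hence $D^2q\equiv0$. As $q$ is homogeneous of degree $m\ge2$, this contradicts Step 1.
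\end{proof}

\subsection{Proof of Theorem \ref{thm-class}}
If (iii) holds, then $\cO$ vanishes identically by Lemmas \ref{lem-inv} and \ref{lem-suff}. Theorem \ref{thm-main}(c) gives (ii), and (ii) implies (i).

Suppose (iii) fails. Then there is a smooth $h$ with $\cO[\e h](0)\ne0$ for all small $\e\ne0$. For even $n$ this follows from Lemmas \ref{lem-inv} and \ref{lem-nec}. For odd $n$ we take $h=y_1^{n+1}$ and use Lemma \ref{lem-top}. After cutting off $h$ away from $0$, Lemma \ref{lem-exist} gives a solution with boundary value $\e h$. By Theorem \ref{thm-main}(c) it is not $C^{n,1}$ up to the boundary, so (i) fails.

We saw in Lemma \ref{lem-nec} that \eqref{eq-odd} always holds for $n=2$. Consider now $H_k/H_l=\sigma^{k-l}$ with $0<\sigma<1$. Put $\kappa_i=\sigma+d_i$ and expand $\log(H_k/H_l)$ to second order. The equation becomes
\[
\sum d_i=\frac{k+l-1}{2(n-1)\sigma}|d|^2+O(|d|^3).
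\]
Since $d_i=(1-\sigma^2)(\lambda_i-\sigma\lambda_i^2)+O(|\lambda|^3)$, we find
\[
S(\lambda)=\Big(\sigma+\frac{(k+l-1)(1-\sigma^2)}{2(n-1)\sigma}\Big)|\lambda|^2+O(|\lambda|^3).
\]
The coefficient is positive, so (iii) fails for all $n\ge3$.

Finally, let $n=3$, and let $\mathcal W=\Delta_\Gamma H_\Gamma+2H_\Gamma(H_\Gamma^2-K_\Gamma)$ be the Willmore operator. Both $\cO$ and $\mathcal W$ depend only on the $4$-jet of $\varphi$, so we may take $\varphi$ smooth. The vanishing of either one at a point is M\"obius invariant. We may therefore assume that the point is the origin and that its mean curvature sphere is $\{z=0\}$, that is, $D\varphi(0)=0$ and $\Delta\varphi(0)=0$.

Then $\cO(0)$ and $\mathcal W(0)$ are $O(2)$-invariant polynomials of weight $3$. Each is a sum of terms of the types $D^4\varphi$, $D^2\varphi\cdot D^3\varphi$ and $(D^2\varphi)^3$. The second type vanishes by invariance under $y\to-y$. The third vanishes because a rotation by $\pi/2$ changes the sign of the trace-free matrix $D^2\varphi(0)$. By Lemma \ref{lem-top}, $\cO(0)$ is a nonzero multiple of $\Delta^2\varphi(0)$, and so is $\mathcal W(0)$. \qed

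\begin{thebibliography}{99}

\bibitem{Caf} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{Gla} G. Glaeser, \emph{Fonctions compos\'ees diff\'erentiables}, Ann. of Math. 77 (1963), 193--209.

\bibitem{GS00} B. Guan, J. Spruck, \emph{Hypersurfaces of constant mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, Amer. J. Math. 122 (2000), 1039--1060.

\bibitem{GS10} B. Guan, J. Spruck, \emph{Hypersurfaces of constant curvature in hyperbolic space II}, J. Eur. Math. Soc. 12 (2010), 797--817.

\bibitem{GSS} B. Guan, J. Spruck, M. Szapiel, \emph{Hypersurfaces of constant curvature in hyperbolic space I}, J. Geom. Anal. 19 (2009), 772--795.

\bibitem{GSX} B. Guan, J. Spruck, L. Xiao, \emph{Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space}, J. Differential Geom. 96 (2014), 201--222.

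\bibitem{HJ} Q. Han, X. Jiang, \emph{Boundary regularity of minimal graphs in the hyperbolic space}, arXiv:1412.7608.

\bibitem{HJ2} Q. Han, X. Jiang, \emph{The convergence of boundary expansions and the analyticity of minimal surfaces in the hyperbolic space}, arXiv:1801.08348.

\bibitem{HW} Q. Han, Y. Wang, \emph{Boundary expansions for constant mean curvature surfaces in the hyperbolic space}, arXiv:1608.07803.

\bibitem{HX} Q. Han, J. Xie, \emph{Uniformly degenerate elliptic equations with varying characteristic exponents}, arXiv:2411.17016.

\bibitem{JX} X. Jiang, L. Xiao, \emph{Optimal regularity of constant curvature graphs in hyperbolic space}, arXiv:1801.08968.

\bibitem{LNX} Y.Y. Li, L. Nguyen, J. Xiong, \emph{Regularity of viscosity solutions of the $\sigma_k$-Loewner--Nirenberg problem}, arXiv:2203.05254.

\bibitem{Lin} F.-H. Lin, \emph{On the Dirichlet problem for minimal graphs in hyperbolic space}, Invent. Math. 96 (1989), 593--612.

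\bibitem{LinE} F.-H. Lin, \emph{Erratum: On the Dirichlet problem for minimal graphs in hyperbolic space}, Invent. Math. 187 (2012), 755--757.

\bibitem{MY} X. Mei, J. Yan, \emph{The asymptotic Plateau problem for hypersurfaces of constant $H_k$ curvature in hyperbolic space}, arXiv:2609.01104.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Ton} Y. Tonegawa, \emph{Existence and regularity of constant mean curvature hypersurfaces in hyperbolic space}, Math. Z. 221 (1996), 591--615.

\bibitem{Wang} B. Wang, \emph{Hypersurfaces of constant higher order mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, arXiv:2609.01565.

\bibitem{Wei} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\end{thebibliography}

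\end{document}
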